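\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=1.16in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\RO}{\underline{\mathrm{Rep}}\,O_\delta}
\newcommand{\RG}{\underline{\mathrm{Rep}}\,GL_\delta}
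\newcommand{\RP}{\underline{\mathrm{Rep}}\,P}

\title[Tensor ideals via the branching rule]{Tensor ideals in Deligne categories via the branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor ideal, Deligne category, Brauer category, Jucys--Murphy element, algebraic supergroup}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's classification of the tensor ideals in $\RO$, $\RG$ and~$\RP$. It includes the description of the ideals as kernels of functors to representations of supergroups, and the list of indecomposable objects in each ideal. Classical facts about symmetric groups take the place of the decomposition multiplicities of Brauer type algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mk$ be an algebraically closed field of characteristic zero and let $\delta$ be an integer. Deligne's categories $\RO$ and $\RG$, see \cite{De}, are the pseudo-abelian envelopes of the Brauer category and of its oriented version, with loops evaluated at $\delta$. The periplectic Brauer supercategory of \cite{KT} has an analogous envelope $\RP$. The main theorem of Coulembier's paper \cite{Co}, stated there as Theorems 7.1.1, 7.2.1 and~7.3.1, classifies the tensor ideals in these three categories. The non-zero ideals form one descending chain, and the proper ones among them are the kernels of the functors to representations of $\OSp(m|2n)$, $\GL(m|n)$ or $\Pe(n)$. Each ideal is generated by the indecomposable objects it contains, and these are listed explicitly.

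The purpose of this paper is to give a short proof of all of this theorem, which we restate as Theorem~\ref{ThmMain}. The proof in \cite{Co} develops general criteria for Krull--Schmidt monoidal categories. It verifies them by means of the decomposition multiplicities of the Brauer, walled Brauer and periplectic Brauer algebras, obtained in \cite{Ma, CD, CE1}. We use neither the criteria nor the multiplicities, and no fundamental theorem of invariant theory. Apart from the standard material needed to state the theorem, we quote only three classical facts about symmetric groups, listed in~\ref{Facts}.

The proof rests on two computations with a Jucys--Murphy element. A tensor ideal is determined by its morphisms out of the unit object, and these form multiplicity-free representations of symmetric groups. The first computation, equation~\eqref{eqKey}, expresses the action of a cap on these representations by a Jucys--Murphy element. It shows that a cup can be undone by a cap unless the box it adds to the Young diagram has content~$-\delta$. A minimal Young diagram in an ideal therefore has at most one corner, so it is a rectangle, and this gives the chain. The objects in an ideal are then detected by the coefficient of the identity diagram. For $\RG$ and $\RP$ they can be read off directly. For $\RO$ we need the second computation, Lemma~\ref{LemExchange}.

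The closest earlier work concerns the general linear case. Derksen and Makam classified the ideals of the initial wheeled PROP in \cite[Section~4]{DM}, by expressing contractions of Young symmetrisers through contents of boxes. Specialising the value of the loop gives the chain of ideals in $\RG$. Arguments of this kind go back to Razmyslov's work on trace identities, see~\cite{Ra}, and our Section~\ref{SecPrincipal} is a version of them which applies to the three categories at once. The reduction to morphisms out of the unit is due to Andr\'e and Kahn \cite[Section~6]{AK} and is also the starting point of \cite{Co}. Identities of the same type as~\eqref{eqKey} occur in Weingarten calculus, see \cite{ZJ} and \cite[Lemma~4.3]{CM}. Contents and rectangles are familiar from the study of cell modules for Brauer algebras in \cite{DWH, CDM}. For $\OSp(m|2n)$, Zhang \cite{Zh} derived the symmetric group structure of the kernel from the second fundamental theorem. The thick tensor ideals were first classified in \cite{Cm, CH, CE2}. We have not found the uniform argument of Section~\ref{SecPrincipal}, or the determination of the objects in Section~\ref{SecObjects}, in the literature.

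Section~\ref{SecPrel} fixes notation and states the results we quote. In Section~\ref{SecPrincipal} we find all tensor ideals, and in Section~\ref{SecObjects} the indecomposable objects they contain. Section~\ref{SecClass} identifies the ideals with the kernels and completes the proof.

\section{Partitions and diagram categories}\label{SecPrel}

\subsection{Partitions}

\subsubsection{}
We identify a partition $\lambda$ with its set of boxes, and write $\lambda^t$ for its transpose. The box $x=(i,k)$, in row $i$ and column $k$, has {\bf content} $c(x)=k-i$. We write $\lambda+x$ and $\lambda-x$ for the result of adding or removing $x$. The contents of two distinct addable boxes of $\lambda$ differ by at least~$2$, and the same holds for removable boxes.

For $\lambda\vdash n$, let $S^\lambda$ be the simple $\mk\SG_n$-module and $e_\lambda\in\mk\SG_n$ the corresponding central idempotent. The multiplicity of $S^\lambda\boxtimes S^\mu$ in the restriction of $S^\alpha$ is denoted by $c^\alpha_{\lambda\mu}$.

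\subsubsection{}\label{Facts}
We will use the following classical results.
\begin{enumerate}[(A)]
\item {\em The branching rule}, see \cite{OV}. The restriction of $S^\lambda$ to $\SG_{n-1}$ is $\bigoplus_x S^{\lambda-x}$, over the removable boxes $x$. The Jucys--Murphy element $\sum_{i<n}(i\;n)$ acts on the summand $S^{\lambda-x}$ by $c(x)$. Dually, inducing $S^\lambda$ to $\SG_{n+1}$ gives $\bigoplus_x S^{\lambda+x}$, over the addable boxes.
\item {\em The hook theorem}, see \cite{BR}. For a superspace $U$ of dimension $(p|q)$ and $\lambda\vdash n$, we have $e_\lambda U^{\otimes n}\neq0$ if and only if $\lambda_{p+1}\le q$.
\item {\em Two plethysms}, see \cite[I.8, Example~6]{Mac}. Inducing the trivial character from $\SG_2\wr\SG_r$ to $\SG_{2r}$ gives $\bigoplus S^\nu$, over the $\nu\vdash 2r$ with even rows. Inducing the character which is trivial on $\SG_2^r$ and is the sign on $\SG_r$ gives $\bigoplus S^\nu$, over the $\nu\vdash 2r$ of the form $(\alpha_1+1,\ldots,\alpha_l+1\,|\,\alpha_1,\ldots,\alpha_l)$ in Frobenius notation.
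\end{enumerate}

Fact (B) implies the well-known Weyl inequalities.

\begin{lemma}\label{LemWeyl}
If $c^\alpha_{\lambda\mu}\neq0$, then $\alpha_a\le\lambda_i+\mu_{a+1-i}$ for all $1\le i\le a$.
\end{lemma}
\begin{proof}
Take superspaces $U$ and $U'$ of dimensions $(i-1\,|\,\lambda_i)$ and $(a-i\,|\,\mu_{a+1-i})$. By~(B), the module $(U\oplus U')^{\otimes|\alpha|}$ contains $\Ind(S^\lambda\boxtimes S^\mu)$, and hence $S^\alpha$. Now apply (B) to $U\oplus U'$.
\end{proof}

\subsection{Deligne categories}

\subsubsection{}
Throughout, $\cC$ is one of $\RO$, $\RG$ and $\RP$. We speak of types $O$, $GL$ and~$P$, and we set $\delta=0$ in type $P$. The category $\cC$ is the pseudo-abelian envelope of a category whose objects are the {\bf words} in letters $V$ and $V^\ast$, where $V^\ast=V$ in types $O$ and $P$. The morphism spaces between words have a basis of Brauer diagrams, which are oriented in type~$GL$. Diagrams are composed by concatenation, and each loop is replaced by~$\delta$. Every diagram is a composite of permutations and of morphisms $1\otimes\cup$ and $1\otimes\cap$, where $\cup:\unit\to V\otimes V^\ast$ and $\cap:V\otimes V^\ast\to\unit$.

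In type $P$, the last two statements hold up to sign. There $\cC$ is a symmetric monoidal supercategory in which $\cup$ and $\cap$ are odd, and each morphism space between words is homogeneous, see \cite{KT} and \cite[Section~1.3]{CE2}. We normalise the crossing so that it fixes $\cup$. This gives the labelling of \cite{Co}, while the other sign would transpose all partitions.

\subsubsection{}
The permutation diagrams from a word $w$ to itself form a group $G_w$. In types $O$ and $P$ it is a symmetric group. In type $GL$ it is $\SG_p\times\SG_q$, where $w$ has $p$ letters $V$ and $q$ letters~$V^\ast$. A {\bf label} is a partition in types $O$ and $P$, and a pair of partitions $(\lambda^\bullet,\lambda^\circ)$ in type~$GL$. We regard such a pair as a disjoint union of two sets of boxes, and extend the notation $S^\lambda$, $e_\lambda$, $|\lambda|$ and $\lambda\subset\mu$ to labels.

The diagrams which contain a cap span an ideal in $\End(w)$. The quotient by this ideal gives an algebra morphism
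$$\pi:\End(w)\to\mk G_w,$$
which is the identity on $\mk G_w$.

\subsubsection{}\label{DefR}
For a label $\lambda$ of $G_w$, choose a primitive idempotent $z_\lambda\in e_\lambda\mk G_w$ and write it as a sum of orthogonal primitive idempotents in $\End(w)$. Exactly one of these, $f_\lambda$, is not killed by~$\pi$, and $\pi(f_\lambda)=z_\lambda$. The algebra $f_\lambda\End(w)f_\lambda$ is local. The image of $f_\lambda$ is the indecomposable object $R(\lambda)$. Up to isomorphism it depends only on $\lambda$, and every object of $\cC$ is a finite direct sum of such objects, see \cite[Theorem~3.5]{CH}, \cite[Section~4]{CW} and \cite[Section~2.2]{CE2}.

\subsubsection{}
A {\bf tensor ideal} $\cJ$ is a family of subspaces $\cJ(X,Y)\subset\cC(X,Y)$ which is closed under composition and tensor product with arbitrary morphisms. Passing to direct sums and summands, it is the same thing as a tensor ideal in the category of words. In particular, it is automatically graded in type $P$.

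A {\bf thick tensor ideal} is a class of objects which is closed under isomorphisms, finite direct sums, direct summands and tensor products with arbitrary objects. Each tensor ideal $\cJ$ gives a thick tensor ideal $\Ob(\cJ)=\{X\mid 1_X\in\cJ\}$.

\subsection{Rectangles and supergroups}

\subsubsection{}\label{DefRect}
Let $(a_j,b_j)$, for $j\ge1$, be the pairs of positive integers which satisfy the condition in the table below, in increasing order. Let $\rho_j$ be the rectangle with $a_j$ rows and $b_j$ columns, and set $\rho_0=\varnothing$. Thus $\rho_0\subsetneq\rho_1\subsetneq\rho_2\subsetneq\cdots$. The table also defines labels $\nu^{(j)}$ for $j\in\mN=\{0,1,\ldots\}$, a supergroup for each $j\ge 1$, and two partitions $\lambda^\pm$ for each label $\lambda$.
$$\begin{array}{c|c|c|c|c}
\text{type}&\text{condition on $(a,b)$}&\nu^{(j)}&\text{supergroup}&(\lambda^+,\lambda^-)\\ \hline
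O& b-a=1-\delta,\ \text{$b$ even}&\rho_j&\OSp(a_j-1\,|\,b_j-2)&(\lambda,\lambda)\\
GL& b-a=-\delta&(\rho_j,\rho_j)&\GL(a_j-1\,|\,b_j-1)&(\lambda^\bullet,\lambda^\circ)\\
P& b-a=1&\rho_j&\Pe(a_j-1)&(\lambda,\lambda^t)
\end{array}$$
As $j$ varies, we obtain all $\OSp(m|2n)$ with $m-2n=\delta$, all $\GL(m|n)$ with $m-n=\delta$, and all~$\Pe(n)$.

\subsubsection{}\label{DefF}
Let $F_j$ be the symmetric monoidal (super)functor from $\cC$ to representations of the $j$th supergroup which sends $V$ to the natural representation, see \cite[Sections~9 and~10]{De} and~\cite{KT}. The superspace $F_j(V)$ has dimension $(a_j-1\,|\,q)$ with $q<b_j$, and permutations act on its tensor powers by the graded permutation of factors. We need nothing else about~$F_j$.

\section{Submodules of the principal module}\label{SecPrincipal}

\subsection{Reduction to morphisms out of the unit}

\subsubsection{}
For a word $w$ we set $M(w)=\cC(\unit,w)$. As in \cite{Co}, we call $M$ the {\bf principal module}. A submodule $N$ is a family of subspaces $N(w)\subset M(w)$ which is stable under composition with diagrams.

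Let $w^\ast$ be the reverse of $w$ with $V$ and $V^\ast$ exchanged, and let $\co_w:\unit\to w\otimes w^\ast$ consist of nested cups. Bending the inputs upwards gives an isomorphism
$$\cC(w,w')\;\stackrel{\sim}{\to}\;M(w'\otimes w^\ast),\qquad f\mapsto f^\flat=(f\otimes 1_{w^\ast})\circ\co_w,$$
which sends diagrams to diagrams, up to sign. The following lemma is a special case of the observations in \cite[Section~6]{AK}.

\begin{lemma}\label{LemAK}
The map $\cJ\mapsto\cJ(\unit,-)$ is an isomorphism from the partially ordered set of tensor ideals to that of submodules of $M$.
\end{lemma}
\begin{proof}
Each of $f$ and $f^\flat$ is obtained from the other by tensoring with an identity and composing with cups or caps. Hence $f\in\cJ$ if and only if $f^\flat\in\cJ$, so $\cJ(\unit,-)$ determines $\cJ$ and detects inclusions.

Now let $N$ be a submodule. If $g$ is obtained from $f$ by composing with a diagram on either side, or by tensoring with an identity, then $g^\flat$ is obtained from $f^\flat$ by composing with a diagram, up to sign. So the morphisms $f$ with $f^\flat\in N$ form a tensor ideal $\cJ$, and $\cJ(\unit,-)=N$.
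\end{proof}

\subsection{Cups and caps}

\subsubsection{}
Set $X_r=(V\otimes V^\ast)^{\otimes r}$, $M_r=M(X_r)$ and $G_r=G_{X_r}$. Every word $w$ with $M(w)\neq0$ is a rearrangement of some $X_r$, and we use a permutation to transport notation from $M_r$ to $M(w)$. A submodule of $M$ is then the same as a sequence of $G_r$-submodules of the $M_r$ which is stable under the maps
$$u:M_{r-1}\to M_r\qquad\text{and}\qquad d:M_r\to M_{r-1}$$
given by composition with $1\otimes\cup$ and $1\otimes\cap$. Both maps are $G_{r-1}$-equivariant.

\subsubsection{}
We pair off all possible boxes, and write $\hat x$ for the {\bf partner} of $x$.
\begin{itemize}
\item In type $O$, the boxes $(i,2k-1)$ and $(i,2k)$ are partners.
\item In type $GL$, the box $(i,k)$ of the first partition and the box $(i,k)$ of the second are partners.
\item In type $P$, the boxes $(i,k)$ and $(k,i+1)$ are partners, for $i\ge k$.
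\end{itemize}
Let $Q$ be the set of labels which are stable under $x\mapsto\hat x$. It contains all $\nu^{(j)}$. We have a multiplicity-free decomposition
\begin{equation}\label{eqDec}
M_r=\bigoplus_{\nu\in Q,\ |\nu|=2r}M_\nu,\qquad\text{with }M_\nu\simeq S^\nu.
\end{equation}
Indeed, in type $GL$ the module $M_r$ is the regular bimodule $\mk\SG_r$. In types $O$ and $P$, the group $\SG_{2r}$ permutes the diagrams transitively, up to sign, and the line through $\cup^{\otimes r}$ has stabiliser $\SG_2\wr\SG_r$. The stabiliser acts trivially on this line in type $O$. In type $P$ it acts by the second character in~(C), because the cups are odd. So \eqref{eqDec} follows from~(C).

\subsubsection{}
A {\bf step} is a pair $(\nu,x)$ with $\nu\in Q$ and $x$ an addable box of $\nu$, which in type $GL$ must belong to the first partition. The step {\bf starts} at $\nu$ and {\bf ends} at $\nu\cup\{x,\hat x\}$. It is {\bf critical} if $c(x)=-\delta$. We write $G'_r\subset G_r$ for the stabiliser of the last point of $X_r$.

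\begin{prop}\label{PropKey}
Every step ends at an element of $Q$. The map $(\nu,x)\mapsto\hat x$ is a bijection from the steps ending at $\nu'\in Q$ to the removable boxes of $\nu'$, taken in the second partition in type~$GL$. Moreover, there are non-zero subspaces $U_{\nu,x}\subset M_r$, for the steps with $|\nu|=2r-2$, such that:
\begin{enumerate}[(i)]
\item $\mk G'_r\,u(M_\nu)$ is the direct sum of the $U_{\nu,x}$ over the steps starting at $\nu$;
\item $M_{\nu'}$ is the direct sum of the $U_{\nu,x}$ over the steps ending at $\nu'$, if $|\nu'|=2r$;
\item $d(U_{\nu,x})$ is zero if the step is critical, and is $M_\nu$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I$ be the set of points $i\le 2r-1$ of $X_r$ with letter $V$. For $i\in I$, let $t_i$ be the transposition $(i\;\;2r-1)$, with $t_{2r-1}=1$. These elements represent the cosets $G_r'/G_{r-1}$. The diagrams which join the point $2r$ to $i$ span $t_iu(M_{r-1})$, so
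\begin{equation}\label{eqInd}
M_r=\bigoplus_{i\in I}t_i\,u(M_{r-1})\;\simeq\;\Ind_{G_{r-1}}^{G'_r}M_{r-1}.
\end{equation}
By (A), we have a decomposition as in (i), in which $U_{\nu,x}$ is a $G_r'$-module isomorphic to $S^{\nu+x}$. The label $\nu+x$ determines $x$, as its only box whose partner is missing. Hence \eqref{eqInd} is multiplicity-free, and each $U_{\nu,x}$ lies in one $M_{\nu'}$. By (A), the label $\nu'\in Q$ is obtained from $\nu+x$ by adding one box, which must be $\hat x$. This shows that the step ends in $Q$, and proves~(ii). Comparing (ii) with the restriction of $S^{\nu'}$ to $G'_r$ gives the stated bijection.

For (iii), define $\pr:M_r\to M_{r-1}$ by $\pr(\sum_i t_iu(v_i))=v_{2r-1}$, and consider the Jucys--Murphy element $L=\sum_{i\neq 2r-1}t_i$. Closing a loop gives $du=\delta$. Straightening a curl gives $dt_iu=\varepsilon$ for $i\neq 2r-1$, where $\varepsilon=1$ in types $O$ and $GL$, and $\varepsilon=\pm1$ in type $P$. The sign does not depend on~$i$, since these $t_i$ are conjugate under $G_{r-1}$. On the other hand, $t_kt_i\in G_{r-1}$ only if $k=i$. So $\pr\circ L\,t_iu$ is the identity for $i\neq 2r-1$, and is zero for $i=2r-1$. Checking on each summand of \eqref{eqInd}, we find
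\begin{equation}\label{eqKey}
d=\pr\circ(\delta+\varepsilon L).
\end{equation}

The map $\pr$ is $G_{r-1}$-equivariant and sends $U_{\nu,x}$ into $M_\nu$. It therefore kills all simple $G_{r-1}$-submodules of $U_{\nu,x}$ except the copy of $S^\nu$. By (A), the element $L$ acts by a scalar on each of these submodules, and by $c(x)$ on $S^\nu$. Hence
$$d=(\delta+\varepsilon c(x))\,\pr\qquad\text{on }U_{\nu,x}.$$
For $v=\sum_i t_iu(v_i)$ we have $v_i=\pr(t_iv)$, so $\pr$ does not vanish on any non-zero $G_r'$-submodule. Thus $\pr(U_{\nu,x})=M_\nu$. Since $\delta=0$ in type $P$, the scalar $\delta+\varepsilon c(x)$ vanishes exactly when the step is critical.
\end{proof}

\begin{rem}
The isomorphism \eqref{eqInd} is familiar from inductive proofs of the first statement in~(C). In type $GL$, part (iii) is essentially the computation in \cite[Section~4]{DM}.
\end{rem}

\subsection{The chain of submodules}

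\begin{thm}\label{ThmSub}
The non-zero submodules of $M$ are
$$N_j=\bigoplus_{\nu\in Q,\ \nu\supset\nu^{(j)}}M_\nu,\qquad\text{for }j\in\mN.$$
\end{thm}

The rectangles enter through the following lemma.

\begin{lemma}\label{LemRect}
All steps ending at $\nu'\in Q$ are critical if and only if $\nu'=\nu^{(j)}$ for some $j\in\mN$.
\end{lemma}
\begin{proof}
Let $(\nu,x)$ end at $\nu'$. In types $O$, $GL$ and $P$ respectively, the removable box $\hat x$ has content $c(x)+1$, $c(x)$ and $1-c(x)$. So the step is critical if and only if $c(\hat x)$ equals the value prescribed for $b-a$ in~\ref{DefRect}. Distinct removable boxes of a partition have distinct contents. By Proposition~\ref{PropKey}, the condition on $\nu'$ thus says that it is empty, or that it is a rectangle (a pair of equal rectangles in type $GL$) whose corner has this content. These are the $\nu^{(j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSub}]
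By \eqref{eqDec}, a submodule has the form $\bigoplus_{\nu\in\Sigma}M_\nu$ for some $\Sigma\subset Q$. By Proposition~\ref{PropKey}, such a sum is a submodule if and only if, for every step from $\nu$ to $\nu'$:
\begin{enumerate}[(a)]
\item $\nu\in\Sigma$ implies $\nu'\in\Sigma$;
\item $\nu'\in\Sigma$ implies $\nu\in\Sigma$, unless the step is critical.
\end{enumerate}
If $\nu\subsetneq\mu$ in $Q$, then there is a step $(\nu,x)$ with $x\in\mu$, and it ends inside $\mu$. So (a) says that $\Sigma$ is closed upwards under inclusion. By (b) and Lemma~\ref{LemRect}, every minimal element of $\Sigma$ is some~$\nu^{(j)}$. As these labels form a chain, a non-empty $\Sigma$ equals $\{\nu\in Q\mid\nu\supset\nu^{(j)}\}$ for some~$j$.

Conversely, this set satisfies (a). Suppose that a step $(\nu,x)$ ends at $\nu'\supset\nu^{(j)}$, while $\nu\not\supset\nu^{(j)}$. Then $\nu^{(j)}$ contains one of $x$ and $\hat x$, and hence both. The box $\hat x$ is removable from $\nu'$, so also from $\nu^{(j)}$. Thus $x$ is also the box of a step ending at $\nu^{(j)}$, and $c(x)=-\delta$ by Lemma~\ref{LemRect}. This proves~(b).
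\end{proof}

\subsubsection{}
We denote by $\cJ_j$ the tensor ideal which corresponds to $N_j$ under Lemma~\ref{LemAK}.

\section{Indecomposable objects in the ideals}\label{SecObjects}

In this section we fix $j\ge1$ and abbreviate $a=a_j$, $b=b_j$, $\rho=\rho_j$ and $r=|\nu^{(j)}|/2$. We write $\Lambda$ for the set of labels $\lambda$ with $R(\lambda)\in\Ob(\cJ_j)$.

\subsection{The coefficient of the identity}

\begin{thm}\label{ThmObj}
A label $\lambda$ belongs to $\Lambda$ if and only if
\begin{equation}\label{eqCond}
\lambda^+_i+\lambda^-_{a+1-i}\ge b,\qquad\text{for all }1\le i\le a.
\end{equation}
\end{thm}

We prove necessity in Lemma~\ref{LemNec}, and sufficiency for each type in the three subsections after it. For $f\in\End(w)$, let $\tau(f)$ be the coefficient of the identity diagram in $f$.

\begin{lemma}\label{LemTau}
Let $\lambda$ be a label of $G_w$.
\begin{enumerate}[(i)]
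\item We have $\lambda\in\Lambda$ if and only if $e_\lambda\in\pi(\cJ_j(w,w))$.
\item For $0\neq g\in e_\lambda\mk G_w$, we have $\lambda\in\Lambda$ if and only if $\tau(gf)\neq0$ for some $f\in\cJ_j(w,w)$.
\item If $\lambda\in\Lambda$ and $\lambda\subset\mu$, then $\mu\in\Lambda$.
\item The set $\Lambda$ contains a label of size $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\pi(\cJ_j(w,w))$ is a two-sided ideal, so it is a sum of simple blocks of $\mk G_w$. If $f_\lambda\in\cJ_j$, then it contains $z_\lambda$, and hence $e_\lambda$. Conversely, suppose $\pi(h)=e_\lambda$ with $h\in\cJ_j$. Then $\pi(f_\lambda hf_\lambda)=z_\lambda$, so $f_\lambda hf_\lambda$ is not nilpotent. It is therefore invertible in the local algebra $f_\lambda\End(w)f_\lambda$, and $f_\lambda\in\cJ_j$. This proves (i).

Part (ii) follows from (i), since $\tau=\tau\circ\pi$ and the form $\tau(gh)$ is non-degenerate on each block of $\mk G_w$. For (iii), we may assume that $\mu=\lambda+x$. With $h$ as above, $\pi(h\otimes1)=e_\lambda\otimes 1$, where $1$ is the identity of $V$ or $V^\ast$. This element has a non-zero component in the block of $\mu$, by~(A).

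For (iv), let $w$ have length $r$. Under $f\mapsto f^\flat$, the space $\cJ_j(w,w)$ becomes $M_{\nu^{(j)}}$, and $\tau$ becomes the coefficient of $\co_w$. The group $G_{w\otimes w^\ast}$ permutes the diagrams transitively, up to sign, so this coefficient does not vanish on the non-zero submodule $M_{\nu^{(j)}}$. Hence $\pi(\cJ_j(w,w))\neq0$, and we apply~(i).
\end{proof}

\begin{lemma}\label{LemNec}
Every $\lambda\in\Lambda$ satisfies \eqref{eqCond}.
\end{lemma}
\begin{proof}
We have $f_\lambda=e_\lambda f_\lambda e_\lambda$ and $0\neq f_\lambda^\flat\in N_j(w\otimes w^\ast)$. Sliding a permutation along $\co_w$ turns it into the corresponding inverse permutation of $w^\ast$. In type $P$ it is also multiplied by its sign, because the cups are odd. Now permute the letters $V$ of $w$ and those of $w^\ast$ separately. It follows that, under this product of two symmetric groups, $f_\lambda^\flat$ is isotypic of type $S^{\lambda^+}\boxtimes S^{\lambda^-}$. By the definition of $N_j$, we get $c^\alpha_{\lambda^+\lambda^-}\neq0$ for some partition $\alpha\supset\rho$. Since $\alpha_a\ge b$, Lemma~\ref{LemWeyl} gives~\eqref{eqCond}.
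\end{proof}

\subsection{The orthogonal case}

\subsubsection{}\label{SecHalf}
For a box $x=(i,k)$ of $\rho$, let $x^\ast=(a+1-i,\,b+1-k)$ be the opposite box. We have $x^\ast\neq x$, because $b$ is even, and $c(x)+c(x^\ast)=b-a$. Condition \eqref{eqCond} says that $\lambda$ contains at least one box of each pair $\{x,x^\ast\}$. Read along columns, it becomes
\begin{equation}\label{eqCondO}
\lambda^t_k+\lambda^t_{b+1-k}\ge a,\qquad\text{for all }1\le k\le b/2.
\end{equation}
We call a partition $\mu\subset\rho$ a {\bf half} if it contains exactly one box of each pair. Since $r=ab/2$, the halves are the partitions of $r$ which satisfy \eqref{eqCond}. By Lemma~\ref{LemNec}, every element of $\Lambda$ of size $r$ is a half.

\begin{lemma}\label{LemExchange}
Let $\kappa$ be a partition such that $\kappa+x$ and $\kappa+x^\ast$ are both halves. If $\kappa+x\in\Lambda$, then $\kappa+x^\ast\in\Lambda$.
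\end{lemma}
\begin{proof}
Take $w=V^{\otimes r}$ and name the points of $w\otimes w^\ast$ as $1,\ldots,r,r',\ldots,1'$, so that $\co_w$ joins $i$ to~$i'$. Let $\varphi:M_\rho\to\mk$ be the coefficient of $\co_w$. For $g\in\mk\SG_{2r}$, we write $\varphi g$ for the functional $v\mapsto\varphi(gv)$. Let $\SG_{r-1}\subset\SG_r$ act on the unprimed points. By Lemma~\ref{LemTau}(ii), for $\lambda\vdash r$ and $0\neq g\in e_\lambda\mk\SG_r$, we have $\varphi g\neq0$ if and only if $\lambda\in\Lambda$. Put
$$\psi=\varphi e_\kappa,\qquad s=(r\;r'),\qquad L=\sum_{i<r}(i\;r),\qquad L'=\sum_{i<r}(i'\;r').$$

Suppose that $\kappa+x^\ast\notin\Lambda$. The only halves containing $\kappa$ are $\kappa+x$ and $\kappa+x^\ast$. So in the expansion $\psi=\sum_y\varphi e_\kappa e_{\kappa+y}$, over the addable boxes $y$ of $\kappa$, exactly the term $y=x$ is non-zero. By~(A), we get $\psi\neq0$ and $\psi L=c(x)\psi$.

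The permutations $s$ and $(i\;r)(i'\;r')$ fix $\co_w$, so $\varphi s=\varphi$ and $\varphi L'=\varphi L$. As $s$, $L$ and $L'$ commute with $e_\kappa$, we also have $\psi s=\psi$ and $\psi L'=\psi L$. Finally, $L+s+sL's$ is the sum of all transpositions in $\SG_{2r}$ which move $r$. It is conjugate to the Jucys--Murphy element of $\SG_{2r}$, and the rectangle $\rho$ has only one removable box. By (A), it acts on $M_\rho$ as the scalar $b-a$. Therefore
$$(b-a)\psi=\psi(L+s+sL's)=(2c(x)+1)\psi.$$
This gives $c(x^\ast)=c(x)+1$, which is impossible for two addable boxes of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmObj} in type $O$]
Let $\mu$ be a half other than the left half $\mu_0=((b/2)^a)$. The lowest box $x$ in the last column of $\mu$ is removable and lies to the right of column $b/2$. The complement of $\mu$ in $\rho$ is the rotation of $\mu$, so $x^\ast$ is addable to $\mu$. It is also addable to $\mu-x$, because $x$ lies in a column strictly to the right of $x^\ast$. Thus $\mu-x+x^\ast$ is a half with fewer boxes outside $\mu_0$. Repeating this, we connect every half to $\mu_0$ by exchanges as in Lemma~\ref{LemExchange}. That lemma is symmetric in $x$ and $x^\ast$, and $\Lambda$ contains one half by Lemma~\ref{LemTau}(iv). Hence $\Lambda$ contains all halves.

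Now let $\lambda$ satisfy \eqref{eqCondO}. For $k\le b/2$, set $\mu^t_k=\min(\lambda^t_k,a)$ and $\mu^t_{b+1-k}=a-\mu^t_k$. The case $k=b/2$ of \eqref{eqCondO} gives $2\mu^t_{b/2}\ge a$, so this defines a partition $\mu$. It is a half, and $\mu\subset\lambda$ by~\eqref{eqCondO}. Lemma~\ref{LemTau}(iii) shows that $\lambda\in\Lambda$.
\end{proof}

\subsection{The general linear case}

\begin{proof}[Proof of Theorem~\ref{ThmObj} in type $GL$]
Let $\lambda$ satisfy \eqref{eqCond}. Set $\alpha=\lambda^\bullet\cap\rho$, and choose $\beta$ with $c^\rho_{\alpha\beta}\neq0$, which is possible by (A). By Lemma~\ref{LemWeyl} we have $\alpha_i+\beta_{a+1-i}\ge b$ for $1\le i\le a$, and equality holds since $|\alpha|+|\beta|=ab=r$. So \eqref{eqCond} implies $\beta\subset\lambda^\circ$. By Lemma~\ref{LemTau}(iii), it suffices to prove that $(\alpha,\beta)\in\Lambda$.

Consider $e_\rho\in\End(V^{\otimes r})$, which is a non-zero multiple of $\sum_\sigma\chi^\rho(\sigma)\sigma$, with $\chi^\rho$ the character of~$S^\rho$. It lies in $\cJ_j$, since $e_\rho^\flat\in M_{(\rho,\rho)}$. Put $p=|\alpha|$ and $q=|\beta|$. Using cups, caps and crossings, turn the last $q$ inputs of $e_\rho$ into outputs and the last $q$ outputs into inputs, keeping their order. This gives $h\in\cJ_j(w,w)$, for $w=V^{\otimes p}\otimes(V^\ast)^{\otimes q}$.

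A permutation $\sigma$ becomes a diagram without caps exactly when $\sigma=(\sigma_1,\sigma_2)\in\SG_p\times\SG_q$. In that case it becomes $(\sigma_1,\sigma_2^{-1})$, which is conjugate to $\sigma$. Hence $\pi(h)$ is a non-zero multiple of $\sum_{\sigma\in\SG_p\times\SG_q}\chi^\rho(\sigma)\sigma$. The component of this element in the block of $(\alpha,\beta)$ is a non-zero multiple of $c^\rho_{\alpha\beta}\,e_{(\alpha,\beta)}$. Lemma~\ref{LemTau}(i) now gives $(\alpha,\beta)\in\Lambda$.
\end{proof}

\subsection{The periplectic case}

\begin{proof}[Proof of Theorem~\ref{ThmObj} in type $P$]
Here $(a,b)=(j,j+1)$. If $\lambda$ contains the box $(i,j+1-i)$, then $\lambda_i+\lambda^t_{j+1-i}\ge j+1$. If it does not, then this sum is at most $j-1$. So \eqref{eqCond} says that
\begin{equation}\label{eqCondP}
\lambda\supset(j,j-1,\ldots,1).
\end{equation}
This staircase has size $r$. By Lemma~\ref{LemNec}, it is the only partition of $r$ which can belong to $\Lambda$. It does belong to $\Lambda$ by Lemma~\ref{LemTau}(iv), and Lemma~\ref{LemTau}(iii) completes the proof.
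\end{proof}

\section{The classification of tensor ideals}\label{SecClass}

\subsection{Main theorem}

\begin{thm}[Coulembier]\label{ThmMain}
Let $\cC$ be $\RO$ or $\RG$ with $\delta\in\mZ$, or let $\cC$ be $\RP$. The non-zero tensor ideals in $\cC$ form a chain
$$\cC=\cJ_0\supsetneq\cJ_1\supsetneq\cJ_2\supsetneq\cdots,$$
and $\Ob$ is an isomorphism from the partially ordered set of tensor ideals to that of thick tensor ideals. For $j\ge1$, with notation as in~\ref{DefRect} and~\ref{DefF}, the following hold.
\begin{enumerate}[(i)]
\item The ideal $\cJ_j$ consists of the morphisms which factor through a direct sum of objects $R(\lambda)$ with $\lambda^+_i+\lambda^-_{a_j+1-i}\ge b_j$ for all $1\le i\le a_j$. These are exactly the indecomposable objects in $\Ob(\cJ_j)$.
\item The ideal $\cJ_j$ is the kernel of $F_j$.
\item The space $\cC(\unit,R(\lambda))$ has dimension one if $\lambda=\nu^{(k)}$ for some $k\in\mN$, and is zero otherwise. The subspace $\cJ_j(\unit,R(\nu^{(k)}))$ is zero if $k<j$, and is all of $\cC(\unit,R(\nu^{(k)}))$ if $k\ge j$. These subspaces determine $\cJ_j$.
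\end{enumerate}
\end{thm}

\begin{rem}
In the notation of \cite{Co}, the pair $(a_j,b_j)$ is $(\mathsf{m}_j+1,2\mathsf{n}_j+2)$ in type~$O$, and is $(\mathsf{m}_j+1,\mathsf{n}_j+1)$ in type $GL$. There the condition in (i) is written as \eqref{eqCondO} in type $O$, as \eqref{eqCond} in type $GL$, and as \eqref{eqCondP} in type $P$.
\end{rem}

Two short lemmas remain to be proved.

\begin{lemma}\label{LemGen}
For $j\in\mN$, the tensor ideal $\cJ_j$ is generated by the idempotent $e_{\rho_j}\in\End(V^{\otimes|\rho_j|})$.
\end{lemma}
\begin{proof}
Write $e=e_{\rho_j}$. The vector $e^\flat$ is fixed by $e\otimes1$. By (A), the element $e\otimes1$ kills $M_\nu$ unless $\nu\supset\nu^{(j)}$. Hence $e^\flat\in N_j$, which means that $e\in\cJ_j$. On the other hand, $e$ acts as the identity on $M_{\nu^{(j)}}$, through the letters $V$. So the ideal generated by $e$ contains $M_{\nu^{(j)}}$. By Theorem~\ref{ThmSub}, it contains $\cJ_j$.
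\end{proof}

\begin{lemma}\label{LemUnit}
If $\lambda=\nu^{(k)}$ for some $k\in\mN$, then $\cC(\unit,R(\lambda))$ is a line in $M_\lambda$. For all other labels it is zero.
\end{lemma}
\begin{proof}
With notation as in~\ref{DefR}, we have $\cC(\unit,R(\lambda))=f_\lambda M(w)\subset z_\lambda M(w)$. By \eqref{eqDec}, the space $z_\lambda M(w)$ is zero if $\lambda\notin Q$, and is a line in $M_\lambda$ otherwise. So we assume that $\lambda\in Q$ and $w=X_r$. Set $K=\ker\pi\subset\End(w)$.

If $\lambda=\nu^{(k)}$, then $N_k$ vanishes on words shorter than $w$. Every diagram in $K$ factors through such a word, so $KM_\lambda=0$. Since $f_\lambda-z_\lambda\in K$, we find $f_\lambda M_\lambda=z_\lambda M_\lambda\neq0$.

Otherwise, by Lemma~\ref{LemRect}, some step $(\nu,x)$ ending at $\lambda$ is not critical. Proposition~\ref{PropKey} then gives
$$M_\lambda\;\subset\;\mk G_r\,u(M_\nu)\;\subset\;\mk G_r\,ud(M_\lambda)\;\subset\;KM_\lambda.$$
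Suppose that $0\neq v\in f_\lambda M(w)$. Then $M_\lambda=\mk G_rv$, so $v=hv$ for some $h\in K$, and hence $v=f_\lambda hf_\lambda v$. The element $f_\lambda hf_\lambda$ is killed by $\pi$, so it is not invertible in $f_\lambda\End(w)f_\lambda$. As this algebra is local and finite dimensional, the element is nilpotent. This contradicts $v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The chain is given by Lemma~\ref{LemAK} and Theorem~\ref{ThmSub}.

By Lemma~\ref{LemGen}, the image of $e_{\rho_j}$ belongs to $\Ob(\cJ_j)$ but not to $\Ob(\cJ_{j+1})$. So the $\Ob(\cJ_j)$ are non-zero and form a strictly descending chain, and $\Ob$ is injective. For a thick tensor ideal $\mathcal{I}$, the morphisms which factor through an object of $\mathcal{I}$ form a tensor ideal. Its image under $\Ob$ is $\mathcal{I}$, since an object whose identity factors through $Z$ is a direct summand of $Z$. Hence $\Ob$ is an isomorphism, and $\cJ_j$ consists of the morphisms which factor through an object of $\Ob(\cJ_j)$. Together with Theorem~\ref{ThmObj}, this proves~(i).

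By (B) and~\ref{DefF}, we have $F_j(e_{\rho_k})=0$ if and only if $k\ge j$. By Lemma~\ref{LemGen}, the tensor ideal $\ker F_j$ therefore contains $\cJ_j$ but not $\cJ_{j-1}$. This proves (ii).

Finally, $M_{\nu^{(k)}}$ lies in $N_j$ if $k\ge j$, and meets $N_j$ in zero if $k<j$. With Lemma~\ref{LemUnit}, this gives the first two statements in (iii). The last one follows from Lemma~\ref{LemAK}, because every object is a direct sum of objects $R(\lambda)$.
\end{proof}

\begin{rem}
Section~\ref{SecPrincipal} also applies when $\delta\in\mk\setminus\mZ$ in types $O$ and $GL$. In that case no step is critical, and we recover the known fact that $0$ and $\cC$ are the only tensor ideals.
\end{rem}

\end{document}
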